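\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\reach}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofpart}[1]{\noindent\textup{(#1)}\enspace}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}

\title{The angle criterion for Legendrian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

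\begin{document}

\begin{abstract}
We prove that the angle criterion of Lawlor and Nance fails for the Plateau problem in the Heisenberg group $\Hn$ when $n\geq5$. For two Legendrian planes meeting at small positive angles, we show that minimality is governed by the sum of the square roots of the angles, with a sharp constant independent of $n$. We also find the exact critical angle for equal angles in every dimension, and show that the classical criterion persists for $n\leq4$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of when two Legendrian planes in the Heisenberg group minimize mass. We answer it exactly for equal angles, exactly for positive angles in dimensions up to four, and with the sharp constant for small positive angles in all dimensions.

Let $n\geq2$, and give $\Hn=\C^n\times\R$ the coordinates $(z,t)$, $z=x+iy$, and the contact form
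\[
\vartheta=dt-\ip{Jz}{dz}=dt-(x\cdot dy-y\cdot dx).
\]
A locally integral $n$-current is \emph{Legendrian} if $\vartheta$ and $d\vartheta$ vanish on almost all of its approximate tangent planes. Its mass $\M$ is taken in the metric $|dz|^2+\vartheta^2$. It is \emph{minimizing} if adding a compactly supported Legendrian integral cycle never decreases its mass.

Schoen and Wolfson \cite{SW} developed area minimization under this constraint for surfaces. They classified the stable two-dimensional cones, and Gaia, Li and Orriols \cite{GLO} proved that all of these minimize among discs. Orriols \cite{Orriols} solved the Plateau problem for Legendrian currents in every dimension and proved that minimizers are smooth on an open dense set. Which singularities occur in higher dimensions is much less understood, and the simplest candidates are pairs of planes.

For $\phi\in(0,\pi/2]^n$, put $e^{i\phi}=\operatorname{diag}(e^{i\phi_1},\ldots,e^{i\phi_n})$ and
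\[
P_0=\R^n\times\{0\},\qquad P_\phi=e^{i\phi}\R^n\times\{0\},\qquad
\cone_\phi=[P_\phi]-[P_0],
\]
where $e^{i\phi}$ carries the orientation of $P_0$ to $P_\phi$. Without the constraint, the question is Morgan's angle conjecture, proved by Nance \cite{Nance} and Lawlor \cite{Lawlor89}. Their theorem says that the projection of $\cone_\phi$ minimizes area in $\C^n$ if and only if
\begin{equation}\label{eq:classical}
\phi_1+\cdots+\phi_n\geq\pi .
\end{equation}
The necks which Lawlor found at the threshold are exact Lagrangian, so one might expect the same answer in $\Hn$. We know of no earlier treatment of the constrained problem. Its answer turns out to be different.

The constants come from a one-dimensional profile. For $2<m\leq\infty$ and $u\geq0$, set
\begin{equation}\label{eq:profile}
W=\Bigl(1+\frac um\Bigr)^m,\quad k=\frac{W'}W=\Bigl(1+\frac um\Bigr)^{-1},\quad
G=1-\lambda u,\quad R=\sqrt{W^2-G^2},
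\end{equation}
with $W=e^u$ if $m=\infty$. By Lemma~\ref{lem:profile}, there is exactly one $\lambda=\lambda_m>0$ such that $R>0$ on $(0,\infty)$ and $g_m=G/R$ has integral zero. Define
\begin{equation}\label{eq:constants}
\mu_m=-\int_0^\infty u\,k\,g_m\,du,\qquad
\sigma_*=2\sqrt{\mu_\infty},\qquad
\alpha_n=\frac{4\mu_{n/2}}{n^2}\quad(n\geq5).
\end{equation}
The same lemma gives $2.4<\sigma_*<2.9$.

\begin{theorem}[Square-root criterion]\label{thm:root}
There is a constant $C_0$ such that the following holds for every $n\geq2$ and every $\phi\in(0,\pi/2]^n$.
\begin{enumerate}
\item The cone $\cone_\phi$ is minimizing if
$\sum_j\sqrt{\phi_j}\geq\sigma_*+C_0\max_j\sqrt{\phi_j}$, and also if $\sum_j\sqrt{\phi_j}\geq21$.
\item It is not minimizing if
$\sum_j\sqrt{\phi_j}\leq\sigma_*-C_0\max_j\sqrt{\phi_j}$.
\end{enumerate}
\end{theorem}

In low dimensions the constraint has no effect.

\begin{theorem}\label{thm:low}
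For $2\leq n\leq4$, the cone $\cone_\phi$ is minimizing if and only if \eqref{eq:classical} holds.
\end{theorem}

The exact threshold for equal angles shows that this range of dimensions is optimal.

\begin{theorem}[Equal angles]\label{thm:equal}
Let $n\geq5$ and $\phi=(\alpha,\ldots,\alpha)$ with $0<\alpha\leq\pi/2$. Then $\cone_\phi$ is minimizing if and only if $\alpha\geq\alpha_n$. Moreover,
\[
\alpha_n\leq\frac8{n(n-2)}<\frac\pi n,\qquad \lim_{n\to\infty}n^2\alpha_n=\sigma_*^2 .
\]
\end{theorem}

Thus for every $n\geq5$ there are Legendrian minimizers with zero mean curvature whose projections do not minimize area. At the critical angle, the role of Lawlor's neck passes to a submanifold with nonzero mean curvature.

\begin{corollary}\label{cor:neck}
For every $n\geq5$ there is a smooth, properly embedded, minimizing Legendrian $\R\times\Sph\subset\Hn$ which is asymptotic to two planes with equal angles $\alpha_n$, and whose projection to $\C^n$ is not minimal.
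\end{corollary}

We do not treat angles of mixed sign. Nor do we find the exact threshold for unequal angles in a fixed dimension $n\geq5$, where we expect our competitors to be the only obstruction.

\begin{conjecture}
If $\cone_\phi$ is not minimizing, then there are $b$ and $g$ satisfying the hypotheses of Lemma~\ref{lem:neck}.
\end{conjecture}

The proofs are in Section~\ref{sec:proofs}. The competitors are swept out by ellipsoids, as in the constructions of Lawlor \cite{Lawlor89} and Joyce \cite{Joyce}. The lower bounds adapt Lawlor's vanishing calibrations and directed slicing \cite{Lawlor91,Lawlor98}. Here the slices are horizontal curves, and we estimate the length needed to return them to height zero. Section~\ref{sec:lagrangian} shows that the improvement over \eqref{eq:classical} is lost without this condition on the height.

\section{Proofs and minimizing necks}\label{sec:proofs}

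Write $\omega_n$ for the volume of the unit $n$-ball. A \emph{competitor} is a compactly supported Legendrian current $T$ with the same boundary as the part of $\cone_\phi$ in $\{|z|<1\}$. The dilations $(z,t)\mapsto(\rho z,\rho^2t)$ show that $\cone_\phi$ is minimizing if every competitor has $\M(T)\geq2\omega_n$. Integrals in $u$ are over $(0,\infty)$ unless otherwise indicated.

For $b\in(0,\infty)^n$ and a measurable function $g$ on $(0,\infty)$, put
\[
V(u)=\prod_{j=1}^n\Bigl(1+\frac u{b_j}\Bigr)^{1/2},\qquad
E(g)=\int V'\bigl(\sqrt{1+g^2}-1\bigr)\,du .
\]

\begin{lemma}[Neck criterion]\label{lem:neck}
Suppose that $g/(1+u)$ is integrable and that
\begin{equation}\label{eq:angles}
E(g)<1,\qquad \phi_j=\int\frac{g\,du}{b_j+u}\quad(1\leq j\leq n).
\end{equation}
If $n\geq5$, suppose also that $g$ is integrable with $\int g\,du=0$. Then $\cone_\phi$ is not minimizing.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
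Assume first that $g$ is bounded, vanishes for $u\geq u_0$, and has integral zero. For $u\geq0$ and $p\in\Sph$, define
\begin{equation}\label{eq:neck}
\begin{aligned}
w_j^\pm(u)&=\sqrt{b_j+u}\,\exp\Bigl(\frac{i\phi_j}2\pm\frac i2\int_0^u\frac{g(v)\,dv}{b_j+v}\Bigr),\\
F^\pm(u,p)&=\Bigl(w_1^\pm p_1,\ldots,w_n^\pm p_n,\ \pm\frac12\int_0^ug(v)\,dv\Bigr).
\end{aligned}
\end{equation}
Since $\overline{w_j^\pm}(w_j^\pm)'=(1\pm ig)/2$ for every $j$, both $\vartheta$ and $d\vartheta$ pull back to zero. The volume element of a Lagrangian map is the modulus of its complex Jacobian, which here equals
\[
\prod_j\sqrt{b_j+u}\ \sum_j\frac{p_j^2}{2(b_j+u)}\,\sqrt{1+g^2}.
\]
Its integral over $\Sph$ is $\omega_n\beta V'\sqrt{1+g^2}$, where $\beta=\prod_j\sqrt{b_j}$.

The maps $F^\pm$ agree at $u=0$, so the difference $N_g$ of the two parametrized currents is a Legendrian cycle. For $u\geq u_0$, they parametrize the complements in $P_\phi$ and $P_0$ of two ellipsoids, each of volume $\omega_n\beta V(u_0)$. Replacing $\cone_\phi$ by $N_g$ therefore changes the mass by at most
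\begin{equation}\label{eq:change}
2\omega_n\beta\Bigl(\int_0^{u_0}V'\sqrt{1+g^2}\,du-V(u_0)\Bigr)=2\omega_n\beta\bigl(E(g)-1\bigr),
\end{equation}
which is negative.

In general, replace $g$ by zero where $u$ or $|g|$ is very large. This does not increase $E$, and it makes arbitrarily small errors in the prescribed integrals. If $n\leq4$, let $h$ be the integral of the truncated function, and subtract $h/(u\log U)$ on a distant interval $[U,U^2]$. The integral becomes zero and the angles change by $O(1/U)$. Since $V'=O(u^{n/2-1})=O(u)$ at infinity, $E$ increases by at most
\[
\frac{h^2}{2\log^2U}\int_U^{U^2}\frac{V'}{u^2}\,du=O\Bigl(\frac1{\log U}\Bigr).
\]
Finally, the constant $1$ and the distinct functions among the $1/(b_j+u)$ are linearly independent on every interval. The remaining errors can thus be corrected by a uniformly small function supported in any fixed interval. The result is bounded, has compact support and integral zero, and satisfies \eqref{eq:angles}.
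\end{proof}

With the notation \eqref{eq:profile}, let $\bar\lambda=\min_{u>0}(W+1)/u$. Since $W\geq1+u$, we have $\bar\lambda>1$. For $0\leq\lambda<\bar\lambda$, the function $R$ is positive on $(0,\infty)$, and we set
\[
K(\lambda)=1+\int k\,(W-R)\,du .
\]

\begin{lemma}[The critical profile]\label{lem:profile}
Let $2<m\leq\infty$. There is a unique $\lambda_m\in(0,\bar\lambda)$ for which $g_m=G/R$ has integral zero. It satisfies
\begin{equation}\label{eq:critical}
K(\lambda_m)=\Bigl(\lambda_m+\frac1m\Bigr)\mu_m,\qquad
\int W'\bigl(\sqrt{1+g_m^2}-1\bigr)\,du=1 .
\end{equation}
Moreover, $0<\mu_m\leq2/(1-1/m)$ and $\mu_\infty\geq\sqrt6-1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The function $g=G/R$ is $O(u^{-1/2})$ at zero and $O(u/W)$ at infinity, and $0\leq W-R\leq G^2/W$. Hence the integrals below converge locally uniformly for $\lambda\in[0,\bar\lambda)$. Now $g$ is strictly decreasing in $\lambda$ and positive for $\lambda=0$. For $\lambda=\bar\lambda$, the function $W+G$ has a double zero, so $\int g\,du\to-\infty$ as $\lambda\uparrow\bar\lambda$. This gives the existence and uniqueness of $\lambda_m$.

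We have $K'(\lambda)=-\int ukg\,du$ and
\[
\frac d{du}(W-R)=k(W-R)-g(kG+\lambda),\qquad kG=1-\Bigl(\lambda+\frac1m\Bigr)uk .
\]
Since $W-R$ equals $1$ at zero and vanishes at infinity, integration gives
\begin{equation}\label{eq:K}
K=\int g(kG+\lambda)\,du=(1+\lambda)\int g\,du+\Bigl(\lambda+\frac1m\Bigr)K' .
\end{equation}
At $\lambda_m$ this is the first identity in \eqref{eq:critical}. The second follows from $W'\sqrt{1+g^2}=k(R+gG)$, which shows that the integral in question is $1-K+\int kg_mG\,du=1$.

By \eqref{eq:K}, the derivative of $K/(\lambda+1/m)$ has the sign of $-\int g\,du$. So $\mu_m$ is the minimum of this quotient. For $\lambda=1-2/m$, direct integration gives $\int kG^2/W\,du=1$, whence $K\leq2$. This proves the upper bound. For $m=\infty$, the inequality $W-R\geq G^2/(2W)$ gives $K\geq\frac32-\lambda+\lambda^2\geq(\sqrt6-1)\lambda$.
\end{proof}

For the lower bounds we use the following standard facts. Let $\Omega$ be an open subset of $\Hn$, or a double cover of one, and restrict or lift a competitor $T$ to $\Omega$. Let $\Pi\colon\Omega\to\Sph$ be smooth, and let $\nu$ be a volume form on $\Sph$. For almost every $p$, the slice $T_p$ is a locally integral $1$-current in $\Pi^{-1}(p)$. Its boundary consists of the points of $\Pi^{-1}(p)\cap\spt\partial T$, with multiplicities $\pm1$. Its tangent line is the kernel of $d\Pi$ on the tangent plane of $T$, so it is \emph{horizontal}, that is, annihilated by $\vartheta$. For Borel functions $h\geq0$,
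\begin{equation}\label{eq:coarea}
\int_{\Sph}\Bigl(\int h\,d\|T_p\|\Bigr)\nu=\int h\,J\Pi\,d\|T\|,
\end{equation}
where $J\Pi$ is the norm of $\Pi^*\nu$ on the tangent plane of $T$; see \cite[3.2.22 and Section 4.3]{Federer}.

Given a compact set $D\subset\Omega$, restrict $T_p$ to a suitable relatively compact neighbourhood of $D$ and apply \cite[4.2.25]{Federer}. This decomposes it into Lipschitz paths and loops without cancellation of mass or boundary. Each boundary point of $T_p$ in $D$ is then an endpoint of one of the paths. The other endpoint is another boundary point of $T_p$ or lies outside $D$.

\subsection{The square-root criterion}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Put $\delta=\max_j\sqrt{\phi_j}$. All implied constants in this proof are absolute, and $G$, $K$, $\lambda$, $\mu$ refer to the critical profile with $m=\infty$.

\proofpart{i}
Let $a$ be the diagonal matrix with entries $a_j=\sqrt{\sin\phi_j}$, and put $\sigma=\sum_ja_j$ and $\eta=\max_ja_j/\sigma$. On $\Omega=\{x\neq0\}$, define $s\in\R$ and $\Pi=p\in\Sph$ by $x=e^{sa/\sigma}p$, and set
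\[
\xi=\frac{\partial x}{\partial s}=\frac{ax}\sigma,\qquad \ell=|\xi|.
\]
Let $\nu$ be the restriction of $\iota_\xi(dx_1\wedge\cdots\wedge dx_n)$ to $\Sph$. Since $\xi$ has divergence one, $\int\nu=\omega_n$ and $\Pi^*\nu=e^{-s}\iota_\xi(dx_1\wedge\cdots\wedge dx_n)$. In particular, $J\Pi\leq e^{-s}\ell$.

Call a horizontal Lipschitz path $\gamma$ in a fibre of $\Pi$ \emph{short} if it starts on the unit sphere of $P_0$ and
\[
L(\gamma):=\int_\gamma\frac{e^s}\ell\,|dz|=\int_\gamma e^s\sqrt{ds^2+|dy|^2/\ell^2}<1 .
\]
Let $\reach$ be the set of terminal points of short paths. It is $\sigma$-compact by the Arzel\`a--Ascoli theorem. Define $\reach'$ in the same way for $P_\phi$, using the coordinates $x'+iy'=e^{-i\phi}z$. Primes will refer to these coordinates.

We claim that $\cone_\phi$ is minimizing if $\reach\cap\reach'=\emptyset$. Let $T$ be a competitor and $0<\varepsilon<1$. Almost every slice $T_p$ contains a path which starts on the unit sphere of $P_0$ and ends either where $e^s<\varepsilon$ or on the unit sphere of $P_\phi$. In the first case $L\geq1-\varepsilon$. In the second case the terminal point lies in $\reach'$, so $L\geq1$. Every initial segment with $L<1$ lies in $\reach$. Hence $\int_\reach e^s\ell^{-1}d\|T_p\|\geq1$, and \eqref{eq:coarea} gives $\|T\|(\reach)\geq\omega_n$. Likewise $\|T\|(\reach')\geq\omega_n$, which proves the claim.

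Next we estimate the terminal point of a short path $\gamma$, assuming $\eta\leq1/16$. A star denotes values at that point. Translate $s$ so that $s_*=0$, and let $S$ and $s_0$ be the initial and minimal values of $s$. The condition $L<1$ becomes
$\int_\gamma e^s\sqrt{ds^2+|dy|^2/\ell^2}<e^S$. By the Cauchy--Schwarz inequality, any continuous function $H(s)$ with $|H|\leq e^s$ along $\gamma$ satisfies
\begin{equation}\label{eq:dual}
\int_\gamma|H|\frac{|dy|}\ell<e^S-\int_\gamma\sqrt{e^{2s}-H^2}\,|ds| .
\end{equation}
The choice $H=0$ gives $(e^S-e^{s_0})+(1-e^{s_0})<e^S$, so $-\log2<s_0\leq0$. For $H=e^{s_0+(s-s_0)/4}$, the bound $\sqrt{e^{2s}-H^2}\geq e^s-H^2e^{-s}$ shows that the right side is at most $3e^{s_0}$. Since $|s|\leq s-s_0+\log2$, we obtain
\begin{equation}\label{eq:moment}
\int_\gamma e^{|s|/4}\frac{|dy|}\ell\leq3\cdot2^{1/4}<4 .
\end{equation}

Along $\gamma$ we have $\xi=e^{sa/\sigma}\xi_*$. Consequently
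\begin{gather*}
\ell\leq e^{\eta|s|}\ell_*,\qquad |x_*-x|\leq|s|e^{\eta|s|}\ell_*,\qquad
|x_*-x+s\xi_*|\leq\eta s^2e^{\eta|s|}\ell_*,\\
\ell\,\Bigl|\frac\xi{\ell^2}-\frac{\xi_*}{\ell_*^2}\Bigr|=\frac{|\xi-\xi_*|}{\ell_*}\leq\eta|s|e^{\eta|s|}.
\end{gather*}
The function $f=\frac12(x\cdot y-t)$ satisfies $df=y\cdot dx$ on horizontal curves. Both $f$ and $y$ vanish on $P_0$, so $y_*=\int_\gamma dy$ and $f_*=\int_\gamma(x_*-x)\cdot dy$. From \eqref{eq:moment} and $|s|\leq3e^{|s|/8}$ we get
\begin{equation}\label{eq:crude}
|y_*|\leq4\ell_*,\qquad |f_*|\leq12\ell_*^2 .
\end{equation}
In the same way,
\begin{equation}\label{eq:fine}
I_0:=\int_\gamma\frac{\xi\cdot dy}{\ell^2}=\frac{\xi_*\cdot y_*}{\ell_*^2}+O(\eta),\qquad
I_1:=-\int_\gamma s\,\frac{\xi\cdot dy}{\ell^2}=\frac{f_*}{\ell_*^2}+O(\eta).
\end{equation}

Suppose now that short paths $\gamma$ and $\gamma'$ for the two planes have a common terminal point. We work at this point and drop the stars. The two systems of coordinates are related by
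\begin{equation}\label{eq:relation}
x_j'-x_j=\tan\frac{\phi_j}2\,(y_j+y_j'),\qquad
y_j-y_j'=\tan\frac{\phi_j}2\,(x_j+x_j'),
\end{equation}
where $\tan(\phi_j/2)\leq a_j^2\leq1$. The height $t$ cancels in $f-f'$, and
\[
f-f'=\frac12\sum_ja_j^2(x_jx_j'-y_jy_j')
=\frac{\sigma^2}4(\ell^2+\ell'^2)-\frac14|a(x-x')|^2-\frac12\,ay\cdot ay' .
\]
By \eqref{eq:crude} and \eqref{eq:relation},
\begin{equation}\label{eq:gap}
\Bigl|f-f'-\frac{\sigma^2}4(\ell^2+\ell'^2)\Bigr|\leq12\max_ja_j^2\,(\ell^2+\ell'^2).
\end{equation}
Together with \eqref{eq:crude}, this gives $\sigma^2\leq96$. If $\sigma\geq16$, then our assumption $\eta\leq1/16$ holds and we have a contradiction. Since $\sigma\geq\sqrt{2/\pi}\sum_j\sqrt{\phi_j}$, this proves that $\cone_\phi$ is minimizing when $\sum_j\sqrt{\phi_j}\geq21$.

For the other assertion, let $\delta_0$ be a small absolute constant and take $C_0\geq21/\delta_0$. We may then assume that $\delta\leq\delta_0$ and $1\leq\sigma\leq16$, so $\eta\leq\delta$. At a common terminal point, \eqref{eq:crude} and \eqref{eq:relation} give
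\[
|\xi-\xi'|\leq4\delta(\ell+\ell'),\qquad |y-y'|\leq\delta\sigma(\ell+\ell').
\]
Thus $\ell'=\ell(1+O(\delta))$. By \eqref{eq:crude}, \eqref{eq:fine} and \eqref{eq:gap},
\begin{equation}\label{eq:differences}
I_0-I_0'=O(\delta),\qquad I_1-I_1'=\frac{\sigma^2}2+O(\delta).
\end{equation}

Let $\bar s=\min(s_0,s_0')$, and apply \eqref{eq:dual} to both paths with $H(s)=e^{\bar s}G(s-\bar s)$. Along $\gamma$ followed by the reverse of $\gamma'$, the normalized parameter runs continuously from $S$ to $S'$ and attains the value $\bar s$. The sum of the two right sides is therefore at most
\[
e^S+e^{S'}-\Bigl(\int_{\bar s}^S+\int_{\bar s}^{S'}\Bigr)\sqrt{e^{2s}-H^2}\,ds\leq2e^{\bar s}K .
\]
Since $G(s-\bar s)=1+\lambda\bar s-\lambda s$, it follows that
\[
\bigl|(1+\lambda\bar s)(I_0-I_0')+\lambda(I_1-I_1')\bigr|\leq2K=2\lambda\mu .
\]
By \eqref{eq:differences}, $\sigma^2\leq4\mu+O(\delta)$, and hence $\sum_j\sqrt{\phi_j}\leq\sigma_*+O(\delta)$. For large $C_0$ this contradicts the hypothesis, so $\reach\cap\reach'=\emptyset$.

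\proofpart{ii}
By enlarging $C_0$, we may assume that $\delta$ is small. Put $\Phi(b)=\int g_\infty/(b+u)\,du$ and $Q=\int u^2|g_\infty|\,du$. Since $g_\infty$ has integral zero and
\[
\frac1{b+u}=\frac1b-\frac u{b^2}+\frac{u^2}{b^2(b+u)},
\]
we have $|b^2\Phi(b)-\mu|\leq Q/b$. By continuity there are $b_j\geq2Q/\mu$ with $\Phi(b_j)=\phi_j$, and they satisfy $1/b_j=\sqrt{\phi_j/\mu}\,(1+O(\delta))$. For large $C_0$, the hypothesis gives
\[
\kappa:=\sum_j\frac1{2b_j}=\frac{1+O(\delta)}{\sigma_*}\sum_j\sqrt{\phi_j}<1 .
\]
Now $V'\leq\kappa e^{\kappa u}<e^u$, so $E(g_\infty)<1$ by \eqref{eq:critical}. Lemma~\ref{lem:neck} applies.
\end{proof}

\subsection{Dimensions up to four}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Projection to $\C^n$ does not increase mass, so \eqref{eq:classical} is sufficient by Nance's theorem \cite{Nance}.

Conversely, suppose that $\tau=\pi^{-1}\sum_j\phi_j<1$. Lawlor's neck corresponds to $g_L=(V^2-1)^{-1/2}$. By \cite{Lawlor89}, as $b$ varies, the vector with entries $\int g_L/(b_j+u)\,du$ takes every value with positive entries and sum $\pi$. Choose $b$ so that this vector is $\phi/\tau$. Then
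\[
E(\tau g_L)<E(g_L)=\Bigl[\sqrt{V^2-1}-V\Bigr]_{u=0}^{u=\infty}=1 .
\]
Hence $g=\tau g_L$ satisfies \eqref{eq:angles}, and Lemma~\ref{lem:neck} applies.
\end{proof}

\subsection{Equal angles}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $m=n/2$, and let $\lambda$, $G$, $R$, $K$ refer to the critical profile for this $m$. Lemma~\ref{lem:profile} gives $\alpha_n=\mu_m/m^2\leq8/(n(n-2))$. Once the criterion is proved, the limit of $n^2\alpha_n$ follows from Theorem~\ref{thm:root}.

Take $b_j=m$ for all $j$, so that $V=W$. Since $1/(m+u)=1/m-uk/m^2$, Lemma~\ref{lem:profile} gives
\begin{equation}\label{eq:threshold}
\int g_m\,du=0,\qquad \int\frac{g_m\,du}{m+u}=\alpha_n,\qquad E(g_m)=1 .
\end{equation}
For $\alpha<\alpha_n$, Lemma~\ref{lem:neck} applies to $g=(\alpha/\alpha_n)g_m$. So assume from now on that $\alpha\geq\alpha_n$.

We begin with a planar estimate. Let $(r,\psi)$ be a Lipschitz path in $(0,\infty)\times\R$ with $r=1$ at both ends, such that $\int r^2d\psi=0$ and $|\int d\psi|\geq\alpha_n$. We claim that
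\begin{equation}\label{eq:planar}
\int dL\geq\frac2n,\qquad dL:=r^{n-1}\sqrt{dr^2+r^2d\psi^2}.
\end{equation}
We may assume that $\int d\psi>0$. Put $r_0=\min r$ and $u=m(r^2/r_0^2-1)$, and let $u_1$ be the value of $u$ at the ends. Then $r^n=r_0^nW$ and $dr/r=k\,du/n$. Since $W^2=R^2+G^2$,
\[
dL\geq r_0^n\Bigl(\frac{kR}n\,|du|+G\,d\psi\Bigr).
\]
The path crosses $[0,u_1]$ twice, and $\int_0^{u_1}kR\,du\geq W(u_1)-K=r_0^{-n}-K$. Also $G=1+m\lambda-m\lambda r^2/r_0^2$, so $\int G\,d\psi=(1+m\lambda)\int d\psi$. By \eqref{eq:critical},
\[
\int dL\geq\frac2n+r_0^n\Bigl((1+m\lambda)\alpha_n-\frac Km\Bigr)=\frac2n .
\]

We now reduce the problem to \eqref{eq:planar}. Every $z$ with $z\cdot z:=\sum_jz_j^2\neq0$ can be written in exactly two ways as
\[
z=e^{i\psi}(Ap+iw),\qquad \psi\in\R/2\pi\mathbb Z,\quad p\in\Sph,\quad w\in p^\perp\subset\R^n,\quad A>|w|.
\]
This defines a double cover $\Omega$ of $\{z\cdot z\neq0\}\subset\Hn$. Let $\Pi=p$, let $\nu$ be the round volume form, and put $r=|z|$ and $c=|z\cdot z|/r^2\in(0,1]$. Horizontal paths in a fibre of $\Pi$ satisfy $dt=r^2d\psi$. We measure them by
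\[
d\mathcal L=c^m\,dL+\frac{r^n}n\,|d(c^m)| .
\]

Let $T$ be a competitor. Almost every slice $T_p$ of its lift has four boundary points, given by $r=c=1$, $t=0$ and $\psi\in\{0,\alpha,\pi,\pi+\alpha\}$. A path from one of them to $\{|z\cdot z|<\varepsilon\}$ has
\[
\mathcal L\geq\frac1n\int|d(c^mr^n)|\geq\frac{1-\varepsilon^m}n .
\]
A path joining two of them satisfies \eqref{eq:planar}, since $\alpha_n\leq\alpha\leq\pi/2$. Along such a path, let $L$ be the integral of $dL$ from the initial point, and set
\[
U=\max\Bigl(\frac1n-L,\,-\frac{r^n}n\Bigr).
\]
Since $|d(r^n/n)|\leq dL$, we have $|U|\leq r^n/n$ and $|dU|\leq dL$. Moreover, $U$ runs from $1/n$ to $-1/n$. Hence $\mathcal L\geq\int|d(c^mU)|\geq2/n$. Each boundary point thus contributes at least $(1-\varepsilon^m)/n$, and letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:slice}
\mathcal L(T_p)\geq\frac4n .
\end{equation}

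It remains to show that, on every Legendrian $n$-plane, a unit vector $v$ in the kernel of $d\Pi$ satisfies
\begin{equation}\label{eq:comass}
J\Pi\;d\mathcal L(v)\leq1 .
\end{equation}
Indeed, the lift of $T$ has mass at most $2\M(T)$ and $\int\nu=n\omega_n$. So \eqref{eq:coarea}, \eqref{eq:slice} and \eqref{eq:comass} give $2\M(T)\geq4\omega_n$.

By dilation and the action of $U(1)\times O(n)$, it suffices to prove \eqref{eq:comass} where $\psi=0$ and $z=(A,iB,0,\ldots,0)$, with $A>B\geq0$ and $A^2+B^2=1$. There $c=A^2-B^2$ and $2AB=\sqrt{1-c^2}$. The covectors
\begin{align*}
\rho_1&=A\,dx_1+B\,dy_2, & \rho_2&=A\,dy_1-B\,dx_2,\\
\rho_3&=A\,dx_2+B\,dy_1, & \rho_4&=A\,dy_2-B\,dx_1
\end{align*}
are orthonormal, and $\rho_1\wedge\rho_2+\rho_3\wedge\rho_4=dx_1\wedge dy_1+dx_2\wedge dy_2$. Differentiating the expression for $z$, and using $dw_1=-B\,dp_2$, we find
\[
\rho_1=dr,\qquad \rho_2=d\psi-2AB\,dp_2,\qquad \rho_3=c\,dp_2,\qquad dc=-4AB\rho_4,
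\]
and $dx_j=A\,dp_j$ for $j\geq3$. In particular,
$\Pi^*\nu=\pm c^{-1}A^{2-n}\rho_3\wedge dx_3\wedge\cdots\wedge dx_n$.

Let $q_{ij}$ be the value of $\rho_i\wedge\rho_j\wedge dx_3\wedge\cdots\wedge dx_n$ on a unit $n$-vector of the given plane, and set
\[
X=\sqrt{q_{13}^2+q_{23}^2},\qquad Y=\sqrt{q_{14}^2+q_{24}^2},\qquad Z=|q_{34}| .
\]
For any covector $\rho$, the norm of $\rho\wedge\Pi^*\nu$ on the plane is $J\Pi\,|\rho(v)|$. Therefore
\begin{equation}\label{eq:XZ}
J\Pi\;d\mathcal L(v)=\frac{c^{m-2}}{A^{n-2}}\Bigl(cX+\sqrt{1-c^2}\,Z\Bigr).
\end{equation}
Since $d\vartheta$ vanishes on the plane, $q_{12}=-q_{34}$. The forms defining the $q_{ij}$ with $i<j$ are orthonormal, so $X^2+Y^2+2Z^2\leq1$. The Pl\"ucker relation $q_{12}q_{34}-q_{13}q_{24}+q_{14}q_{23}=0$ gives $Z^2\leq XY$. Hence
\[
(X^2+Z^2)^2\leq X^2(X^2+2Z^2+Y^2)\leq X^2 ,
\]
and $(X,Z)$ lies in the disc of radius $\frac12$ about $(\frac12,0)$. It follows that
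$cX+\sqrt{1-c^2}\,Z\leq\frac12(1+c)=A^2$. So \eqref{eq:XZ} is at most $(c/A^2)^{m-2}\leq1$, which proves \eqref{eq:comass}.
\end{proof}

\subsection{The neck at the critical angle}

\begin{proof}[Proof of Corollary~\ref{cor:neck}]
Let $N$ be given by \eqref{eq:neck} with $b_j=m=n/2$, $\phi_j=\alpha_n$ and $g=g_m$. The function $\sqrt u\,g_m(u)$ is smooth on $[0,\infty)$ and positive at zero. In the parameter $\pm\sqrt u$, the two sheets therefore form a smooth immersion of $\R\times\Sph$.

On $N$ we have $|z|^2=m+u$. Since $g_m$ changes sign once and has integral zero, $\int_0^ug_m>0$ for $u>0$, so the sign of $t$ distinguishes the sheets. Thus $N$ is properly embedded. By \eqref{eq:threshold}, it is asymptotic to $\cone_\phi$. The Lagrangian angle of the upper sheet is $\sum_j\arg w_j^++\arcsin(G/W)$, with derivative
\[
\frac{kG}R-\frac{\lambda_m+kG}R=-\frac{\lambda_m}R\neq0 .
\]
Hence the projection of $N$ is not minimal.

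Suppose that a Legendrian cycle supported in $\{|z|^2<m+u_0\}$ decreases the mass of $N$ by $\varepsilon>0$. Truncate $g_m$ far beyond $u_0$, and correct its two integrals in \eqref{eq:threshold} on $[u_0,u_0+1]$, as in Lemma~\ref{lem:neck}. The resulting $g$ has compact support, equals $g_m$ on $(0,u_0)$, and has $E(g)$ arbitrarily close to $1$. The same cycle decreases the mass of $N_g$ by $\varepsilon$. By \eqref{eq:change}, $\cone_\phi$ is then not minimizing, contrary to Theorem~\ref{thm:equal}.
\end{proof}

\begin{remark}[Hamiltonian stationary necks]
Since $N$ is minimizing, its projection is Hamiltonian stationary. The $SO(n)$-invariant solutions of this equation were described by Anciaux, Castro and Romon \cite{ACR}. Corollary~\ref{cor:neck} adds the minimizing property for a solution whose two ends lift to the same height.
\end{remark}

\section{Lagrangian competitors and vertical translation}\label{sec:lagrangian}

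A locally integral $n$-current in $\C^n$ is \emph{Lagrangian} if almost all of its approximate tangent planes are Lagrangian. A Lagrangian neck joining two planes may lift to $\Hn$ with its ends at different heights. This freedom restores the classical obstruction.

\begin{proposition}\label{prop:height}
Let $n\geq3$ and $\sum_j\phi_j<\pi$.
\begin{enumerate}
\item For every $h>0$, the current $[P_\phi+(0,h)]-[P_0]$ is not minimizing in $\Hn$.
\item The projection of $\cone_\phi$ does not minimize mass among Lagrangian currents in $\C^n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
\proofpart{i}
Take $b$ and $g=\tau g_L$ as in the proof of Theorem~\ref{thm:low}. The function $g$ is positive, and it is integrable because $n\geq3$. Replacing $(b,g(u))$ by $(\rho b,g(u/\rho))$ preserves \eqref{eq:angles} and multiplies $\int g\,du$ by $\rho$. So we may assume that $\int g\,du=h$. By the approximation in Lemma~\ref{lem:neck}, we may also assume that $g$ is bounded with compact support. After a vertical translation by $h/2$, the cycle $N_g$ agrees with the given current outside a compact set. It has less mass by \eqref{eq:change}.

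\proofpart{ii}
Project this cycle to $\C^n$.
\end{proof}

For $n\geq5$ and equal angles $\alpha_n\leq\alpha<\pi/n$, the two planes are therefore minimizing when they intersect, and cease to be so when $P_\phi$ is raised by an arbitrarily small amount.

\end{document}
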